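\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{\textbf{Test Design in Strategic Attribute Learning}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A researcher tests correlated Gaussian attributes one at a time in order to sway a decision-maker. We let him choose the form of each test and adapt to earlier results. If the tests have log-concave likelihoods, as thresholds, grades, and probit and logit tests do, this freedom is worthless. Every such design gives all players with quadratic preferences the same payoffs as a lottery over Gaussian tests that uses no more precision. This holds for every correlation structure and every conflict of interest, and it fails as soon as any other test is admitted. We also identify the priors under which a moderately biased researcher gains nothing from arbitrary tests. The main tool is an exact formula for the covariance of a log-concave distribution, from which both the Cram\'er--Rao and the Brascamp--Lieb covariance bounds follow by Jensen's inequality.
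\end{abstract}

\section{Introduction}

Those who produce evidence usually choose its form as well as its subject. A drug company studying several clinical endpoints can report each as a measurement or as a pass/fail outcome, and can let one result determine which trial comes next. An advisor surveying social groups can sort their needs into a few categories and can choose where the categories begin and end.

Models of strategic attribute learning set these choices aside. In Bardhi (2024), an attribute is either observed exactly or left alone. In Benkert, Matyskov\'a and Starkov (2024), henceforth BMS, it is observed with Gaussian noise of a chosen variance. The assumption is harmless when the researcher shares the decision-maker's preferences, because Gaussian tests use precision most efficiently. A biased researcher, however, wants to hide some combinations of the attributes while revealing others. Thresholds and pooling are the standard means of doing so in the theory of persuasion (Kamenica and Gentzkow, 2011).

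This raises a basic question. Do the predictions of these models reflect the conflict of interest, or only the assumed technology? A researcher who refuses to run Gaussian tests might, for example, gladly run a sequence of pass/fail tests. BMS ask how misalignment shapes the extent and direction of learning. We ask whether there is anything else for it to shape.

Section \ref{sec:model} sets up a model with arbitrarily correlated Gaussian attributes in which the researcher commits to a sequential design. Each test concerns one attribute, but its form is free. Section \ref{sec:single} recalls why the single-player case is easy and explains why that argument is of no use under misalignment.

Section \ref{sec:strategic} contains the main result, Theorem \ref{thm:main}. Every design built from log-concave tests has exactly the same expected posterior covariance matrix as some lottery over Gaussian test allocations, and the lottery uses no more precision on any attribute. A fixed Gaussian allocation is therefore optimal among all these designs, whatever the correlation and the bias. When precision is priced, every optimal design generically produces Gaussian posteriors.

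The proof rests on an identity of independent interest (Theorem \ref{thm:identity}). The covariance of a log-concave density $e^{-H}$ is the expected inverse of the Hessian of $H$ averaged over an explicit random ellipsoid. Averaging preserves every convex restriction on the Hessian. In particular, it preserves the restriction that tests concern one attribute at a time.

We then find the limits of the result. Every test that is not log-concave is strictly useful to some researcher (Theorem \ref{thm:converse}). Arbitrary tests are useless to all moderately biased researchers if and only if the attributes have nonnegative partial correlations (Theorem \ref{thm:positive}).

Section \ref{sec:applications} applies the results to grading, to the breakdown of learning, and to competing researchers. Section \ref{sec:extensions} covers several decisions and tests of several attributes at once. Section \ref{sec:conclusion} concludes. All proofs are in the appendix.

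\paragraph*{Related literature.}
We take the players and preferences from BMS, who solve the game with independent attributes and Gaussian tests. Bardhi (2024) studies correlated attributes and exact observation. Liang, Mu and Syrgkanis (2022) study a single agent who samples correlated attributes through Brownian signals. All three papers fix the form of the tests. We derive it.

When signals may depend on the whole state, linear signals solve quadratic persuasion problems with a Gaussian prior (Tamura, 2018; see also Rayo and Segal, 2010, and Dworczak and Kolotilin, 2024). Such signals reveal an index that mixes attributes, which our researcher cannot do. Closest to our constraint are Jia, Wang and Xu (2026), who study separate experiments on independent coordinates, and Chen, Lin, Tang and Tucker-Foltz (2025), who study partitions into rectangles. Both allow nonquadratic payoffs and bound the loss relative to unconstrained persuasion. We assume quadratic payoffs and obtain an exact equivalence, allowing for correlation and adaptivity.

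Theorem \ref{thm:identity} lies between the Cram\'er--Rao bound and the covariance bound of Brascamp and Lieb (1976). Helffer and Sj\"ostrand (1994) give a different exact formula, which inverts an infinite-dimensional operator. We use their formula for Theorem \ref{thm:positive}. Random Gaussian models appear in Biskup and Koteck\'y (2007), whose densities are Gaussian mixtures by assumption, and in Sellke (2024), who uses them for one-sided bounds. Our posteriors need not be Gaussian mixtures.

The proof of Theorem \ref{thm:identity} borrows two ideas. One is to pass to the sum and difference of two independent copies, as in Lebowitz (1974). The other is the dimensional reduction of Parisi and Sourlas (1979) and Brydges and Imbrie (2003), in which a determinant cancels two extra dimensions. A passage from one Gaussian copy to three also underlies Royen's (2014) proof of the Gaussian correlation inequality. Our contribution is the spherical average that carries out this reduction for an arbitrary convex potential, with positive weights. To our knowledge the resulting identity is new.

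\section{Model}\label{sec:model}

\subsection{Setup}

\paragraph*{Players.} A researcher ($R$, he) produces public evidence. A decision-maker ($D$, she) then chooses $d\in\R$.

\paragraph*{Attributes.} The state is $\theta=(\theta_1,\dots,\theta_K)\sim\mathcal N(\mu,\Sigma)$, where $\Sigma$ is any positive definite matrix. Write $P:=\Sigma^{-1}$.

\paragraph*{Actions.} A \emph{test} of attribute $k$ yields an outcome $s$ with a likelihood $f(s\mid\theta_k)$. The researcher runs tests in sequence. The attribute, the test, and the decision to stop may all depend on earlier outcomes and on public randomization. The likelihood of the final record $h$ is the product of the likelihoods of the tests that were run, so it factors as
\begin{equation}\label{eq:design}
L(h\mid\theta)=\prod_{k=1}^K L_k(h,\theta_k).
\end{equation}
We use only this property. A \emph{design} is any family of probability densities of the form \eqref{eq:design}, with respect to a $\sigma$-finite measure on records, whose factors are nonnegative and jointly measurable. To include exact observation of an attribute, we also allow $L_k(h,\cdot)$ to be a point mass.

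A design is \emph{log-concave} if every $L_k(h,\cdot)$ is a log-concave function or a point mass. This holds whenever each test has log-concave likelihoods. Examples are:
\begin{itemize}
\item measurements with Gaussian, logistic, Laplace or uniform noise;
\item reports of the interval in which an attribute, or such a measurement, lies, including thresholds, grades, censoring, and probit and logit tests;
\item Poisson counts with mean $e^{\theta_k}$;
\item Brownian sampling with adaptive attention and stopping.
\end{itemize}
An \emph{allocation} $\tau\in[0,\infty]^K$ is the design that observes each $\theta_k$ once, with independent Gaussian noise of variance $1/\tau_k$.

\paragraph*{Precision.} We measure the resources spent on attribute $k$ in two ways. For smooth positive likelihoods, the \emph{peak precision} of a record and the \emph{Fisher precision} of the design are
\[
\bar\tau_k(h):=\sup_x\big(-\partial_x^2\log L_k(h,x)\big)_+,
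\qquad
F_k:=\E\big[(\partial_x\log L_k(h,\theta_k))^2\big].
\]
In general, $\bar\tau_k(h)$ is the least $t\ge0$ for which $L_k(h,x)e^{tx^2/2}$ is positive and log-convex in $x$, and is infinite if there is none. We set $F_k=\infty$ unless $L_k(h,\cdot)$ is almost surely locally absolutely continuous. For an allocation, $\bar\tau=F=\tau$.

Peak precision counts tests. It is subadditive, and any coarsening of a Gaussian measurement of precision $t$ has peak precision at most $t$. Fisher precision is an information cost of the kind studied by H\'ebert and Woodford (2021).

A design is \emph{feasible} if $\bar\tau(h)\in\T$ almost surely. Here $\T\subseteq[0,\infty]^K$ is nonempty and closed, and contains every allocation lying below one of its elements. The budget of BMS is $\T=\{\tau:\sum_k\tau_k\le T\}$. A cap on the number of attributes examined, as in Bardhi (2024), is $\T=\{\tau:\tau_k>0\text{ for at most }n\text{ attributes}\}$. The researcher also pays $\kappa\cdot F$ for prices $\kappa\in\R_+^K$, with $0\cdot\infty=0$.

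\paragraph*{Payoffs.} Gross of testing costs, player $i$ receives $-(d-\alpha^i\cdot\theta)^2$, where $\alpha^i\in\R^K$. We write
\[
a:=\alpha^D,\qquad c:=2\alpha^R-\alpha^D.
\]

\paragraph*{Timing and equilibrium.} The researcher commits to a design, the record becomes public, and the decision-maker chooses $d=a\cdot\E[\theta\mid h]$. An equilibrium design maximizes the researcher's expected payoff given this response.

\subsection{Preliminary analysis: residual covariance}

The \emph{residual covariance} of a design is $C:=\E[\cov(\theta\mid h)]$. Call a player's expected gross payoff, less that under no learning, his or her \emph{gain}.

\begin{lemma}\label{lem:payoff}
The decision-maker's gain is $a^\top(\Sigma-C)a$ and the researcher's gain is $a^\top(\Sigma-C)c$.
\end{lemma}

For an allocation, the residual covariance and the researcher's gain are
\[
\hat\Sigma(\tau):=(P+\diag\tau)^{-1},\qquad G(\tau):=a^\top(\Sigma-\hat\Sigma(\tau))c.
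\]
Let $\Sigma^S:=\cov(\theta\mid\theta_k,\,k\in S)$ be the covariance left after the attributes in $S$ are observed exactly. The next formula goes back to Leamer and Chamberlain (1976).

\begin{lemma}\label{lem:subsets}
For finite $\tau$, $\hat\Sigma(\tau)$ is the average of the matrices $\Sigma^S$ with weights proportional to $\det(P_{S^cS^c})\prod_{k\in S}\tau_k$. It extends to a jointly continuous function of positive definite $P$ and $\tau\in[0,\infty]^K$.
\end{lemma}

\section{The single-player case}\label{sec:single}

Suppose that $\alpha^R=\alpha^D$, so the researcher minimizes $a^\top Ca$. Under the usual regularity conditions, the van Trees inequality (Gill and Levit, 1995) gives
\begin{equation}\label{eq:sandwich}
\hat\Sigma(F)\preceq C\preceq\Sigma
\end{equation}
in the positive semidefinite order; the upper bound is trivial. The allocation $F$ is thus at least as good as the design and has the same Fisher precision.

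Under misalignment the researcher minimizes
\[
a^\top Cc=(\alpha^R)^\top C\alpha^R-(\alpha^R-\alpha^D)^\top C(\alpha^R-\alpha^D).
\]
This is not monotone in $C$. He wants the decision-maker to learn his bliss point, but not the gap between the two bliss points. The bounds \eqref{eq:sandwich} now say little. With unlimited precision they allow every matrix between $0$ and $\Sigma$, which is what unconstrained persuasion can achieve.

\begin{example}\label{ex:groups}
The needs $\theta_1,\theta_2$ of two groups have unit variances and correlation $-\rho<0$. A politician cares only about the first group and her advisor is impartial: $\alpha^D=(1,0)$ and $\alpha^R=(\frac12,\frac12)$. The advisor's gain is the covariance between the two posterior means. Revealing either attribute, or both, gives him $-\rho$. By Lemma \ref{lem:subsets}, he does not benefit from any allocation. Revealing $\theta_1+\theta_2$ would give him $(1-\rho)/2$. He might hope to capture part of this by testing whether $\theta_1$ is high and choosing a threshold for $\theta_2$ in light of the answer.
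\end{example}

\section{Strategic players}\label{sec:strategic}

Our main result shows that no such scheme can help.

\begin{theorem}\label{thm:main}
For every feasible log-concave design there is a random allocation $\tau$ with values in $\T$ such that
\[
C=\E\big[\hat\Sigma(\tau)\big]
\qquad\text{and}\qquad
\E[\tau_k]\le F_k\quad\text{for all }k.
\]
\end{theorem}

The allocation can be drawn before any testing, independently of the state. Its distribution does not depend on the players' weights. A single lottery therefore reproduces the gains of all researchers and decision-makers at once. For a given researcher, the lottery cannot do better than the best allocation.

\begin{corollary}\label{cor:optimal}
Every solution $\tau^*$ of
\begin{equation}\label{eq:static}
\max_{\tau\in\T}\ G(\tau)-\kappa\cdot\tau
\end{equation}
is optimal among all feasible log-concave designs. For almost every $\kappa\in\R_{++}^K$ the solution is unique, and under every optimal log-concave design the posterior is almost surely Gaussian with covariance $\hat\Sigma(\tau^*)$.
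\end{corollary}

The choice among sequential designs thus reduces to the choice of $K$ numbers. Misalignment determines how much is learned about each attribute, but gives no reason to distort the form of the evidence. If the researcher instead faces a constraint $\sum_kF_k\le T$, Theorem \ref{thm:main} shows that lotteries over allocations suffice.

\subsection{An exact formula for the covariance}

Suppose that the likelihoods are smooth and write $U_k=-\log L_k(h,\cdot)$. The posterior density is proportional to $e^{-H}$, where
\[
\nabla^2H(\theta)=P+\diag\big(U_1''(\theta_1),\dots,U_K''(\theta_K)\big).
\]
At each state, the posterior has the curvature of a Gaussian posterior. The same is true of any average of these Hessians. It is therefore enough to write the covariance as an expectation of inverses of such averages.

Let $\sigma$ be the uniform probability measure on the unit sphere in $\R^3$. For $m\in\R^K$ and $X\in\R^{K\times3}$, the points $m+Xu$ with $|u|=1$ form a possibly degenerate ellipsoid. Define
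\begin{align*}
M(m,X)&:=\int\nabla^2H(m+Xu)\,\sigma(du),\\
W(m,X)&:=2\int\big[H(m+Xu)+(Xu)\cdot\nabla H(m+Xu)\big]\,\sigma(du).
\end{align*}

\begin{theorem}\label{thm:identity}
Let $H\in C^2(\R^K)$ satisfy $b_0I\preceq\nabla^2H\preceq b_1I$ for some $0<b_0\le b_1$. Let $\nu$ be the probability measure with density $e^{-H}/Z$. Then
\[
q(m,X):=\frac{(2/\pi)^K}{Z^2}\,e^{-W(m,X)}\det M(m,X)
\]
is a probability density. Under $q$, the point $m+Xu$ has law $\nu$ for every unit vector $u$, and
\begin{equation}\label{eq:identity}
\cov(\nu)=\E_q\big[M(m,X)^{-1}\big].
\end{equation}
\end{theorem}

Draw $u$ uniformly and independently, and put $\theta=m+Xu$. Then $\theta\sim\nu$, and \eqref{eq:identity} reads
\[
\cov(\theta)=\E\Big[\big(\E[\nabla^2H(\theta)\mid m,X]\big)^{-1}\Big].
\]
Matrix inversion is convex. Applying Jensen's inequality to the outer and to the inner expectation gives
\[
(\E\nabla^2H)^{-1}\preceq\cov(\theta)\preceq\E\big[(\nabla^2H)^{-1}\big],
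\]
the Cram\'er--Rao and Brascamp--Lieb bounds. Theorem \ref{thm:identity} finds an intermediate amount of averaging at which there is equality in every entry. This is what a non-monotone objective requires.

\subsection{Tests that are not log-concave}

Theorem \ref{thm:main} cannot be extended to any larger class of tests.

\begin{theorem}\label{thm:converse}
Take any test whose likelihoods cannot be made log-concave by changing them on a null set. There are a Gaussian prior on two attributes and weights $\alpha^D,\alpha^R$ with the following properties.
\begin{enumerate}
\item[(i)] No log-concave design gives the researcher a positive gain.
\item[(ii)] He obtains a positive gain by applying the given test to $\theta_1$ and, after some of its outcomes, running a sufficiently precise Gaussian test of $\theta_2$.
\end{enumerate}
\end{theorem}

For particular priors and weights, the restriction on tests may still be unnecessary. Call the bias \emph{moderate} if $0\le\alpha_k^D\le2\alpha_k^R$ for all $k$. With independent attributes, this ensures that no information harms the researcher. For any design, let $\tau^0_k:=\min\{F_k,\E\bar\tau_k(h)\}$.

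\begin{theorem}\label{thm:positive}
Let $\T=\{\tau:\sum_k\tau_k\le T\}$, and allow all designs.
\begin{enumerate}
\item[(i)] If $P_{ij}\le0$ for all $i\ne j$, then every design satisfies $C\ge\hat\Sigma(\tau^0)$ \emph{entry by entry}. Under moderate bias, both players weakly prefer the allocation $\tau^0$ to the design, and every solution of \eqref{eq:static} is optimal among all feasible designs.
\item[(ii)] If $P_{ij}>0$ for some $i\ne j$, then for some moderate bias and some finite $T$, a feasible design gives the researcher a larger gain than every allocation.
\end{enumerate}
\end{theorem}

The condition in (i) says that all partial correlations are nonnegative. It is the ``perpetual substitutes'' condition of Liang, Mu and Syrgkanis (2022), which thus turns out to mark the priors for which Gaussian tests need no qualification under moderate bias.

If the attributes are independent, so are the posteriors. Then $C$ is diagonal, and (i) implies that $C=\hat\Sigma(\tau)$ for some $\tau\le\tau^0$. The allocation computed by BMS is therefore optimal among all designs, for all weights.

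Part (ii) uses tests that are informative about the mean only in combination. The idea is akin to K\"orner and Marton's (1979) method of conveying a sum without its terms.

\begin{lemma}\label{lem:binary}
Let two Gaussian attributes have nonzero correlation, and let $y\in\R^2$ be nonzero. There are binary tests, one for each attribute and of arbitrarily small peak precision, such that every pair of outcomes moves the posterior mean by a nonzero multiple of $y$.
\end{lemma}

In Example \ref{ex:groups}, the advisor benefits from these tests with $y=(1,1)$. Their pass probabilities oscillate in the attribute. By Theorem \ref{thm:main}, no combination of thresholds and grades can replace them.

\section{Applications}\label{sec:applications}

\subsection{Grading and the breakdown of learning}

A decision tree that compares one attribute at a time with a threshold is a log-concave design. So is any countable partition of the state space into rectangles. Define the researcher's gain from revealing the set $S$ by
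\[
\lambda_S:=a^\top(\Sigma-\Sigma^S)c.
\]

\begin{proposition}\label{prop:grading}
The set of residual covariances of log-concave designs is the polytope $\operatorname{conv}\{\Sigma^S:S\subseteq\{1,\dots,K\}\}$. Moreover, among log-concave designs:
\begin{enumerate}
\item[(i)] if precision is free and at most $n$ attributes may be examined, it is optimal to reveal exactly a fixed set that maximizes $\lambda_S$ subject to $|S|\le n$;
\item[(ii)] abstaining from learning is optimal for all $\T$ and $\kappa$ if and only if $\lambda_S\le0$ for every $S$.
\end{enumerate}
\end{proposition}

Coarsening attributes therefore achieves nothing that cannot be achieved by withholding some of them at random. Part (i) derives the all-or-nothing sampling of Bardhi (2024) as an optimum when there are finitely many attributes.

Part (ii) extends the breakdown result of BMS to arbitrary correlation and all log-concave designs. Here log-concavity is essential. With two correlated attributes, linearly independent weights and $\kappa=0$, Lemma \ref{lem:binary} gives an unrestricted researcher a positive gain at every positive budget: he chooses $y$ with $(a\cdot y)(c\cdot y)>0$.

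\subsection{Competing researchers}

Let several researchers, each with his own weights, feasible set and prices, choose designs simultaneously. Their records are independent given the state, and the decision-maker sees all of them.

\begin{proposition}\label{prop:competition}
A profile of finite allocations that is a Nash equilibrium when only allocations are available remains one when all log-concave designs are available.
\end{proposition}

For instance, given the voter's attention, the polarized outlets in the media model of BMS would not gain by grading or censoring the measurements they report.

\section{Extensions}\label{sec:extensions}

Theorem \ref{thm:main} does not mention payoffs. It applies whenever the decision, possibly a vector, is affine in $\E[\theta\mid h]$ and payoffs are quadratic polynomials in $(d,\theta)$. Expected payoffs are then affine in $C$. This covers several decisions, several decision-makers, and third parties affected by the decision.

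Tests may also involve several attributes. A Gaussian experiment with precision matrix $Q\succeq0$ leaves the covariance $(P+Q)^{-1}$.

\begin{proposition}\label{prop:joint}
Let $\mathcal K$ be a closed convex set of positive semidefinite matrices. Consider any experiment with positive likelihoods such that, for each record, $-\nabla^2\log L(h\mid\cdot)$ is continuous, bounded, and takes values in $\mathcal K$. Suppose that $\E[-\nabla^2\log L(h\mid\theta)]$ is finite. Then there is a random $Q\in\mathcal K$ with
\[
C=\E\big[(P+Q)^{-1}\big],\qquad \E[Q]=\E[-\nabla^2\log L(h\mid\theta)].
\]
\end{proposition}

Block-diagonal $\mathcal K$ describes departments that each test their own group of attributes. The cone generated by matrices $v_jv_j^\top$ describes a list of possibly redundant sources $v_j\cdot\theta$, as in Liang and Mu (2020). A logit report of which attribute is largest has Hessian $\sum_{i<j}p_ip_j(e_i-e_j)(e_i-e_j)^\top$, where the $p_i$ are the choice probabilities. Any design made of such reports is thus equivalent to a lottery over Gaussian measurements of pairwise differences.

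\section{Conclusion}\label{sec:conclusion}

With a Gaussian prior and quadratic preferences, the simple technologies used in the literature capture everything a biased researcher can achieve with log-concave tests. No larger class of tests has this property. For a decision-maker, the implication is that rules about which attributes are tested, and how precisely, can matter, whereas permitting thresholds, grades or interim looks opens no new outcomes.

Our results concern payoffs that depend on beliefs at a single date. We do not claim that one lottery reproduces the residual covariance at several dates, or that it reproduces nonquadratic payoffs. Nor do we solve the finite-dimensional problem \eqref{eq:static} in closed form. Theorem \ref{thm:identity} does not require a Gaussian prior, and may be useful in other models whose predictions are linear in posterior covariances.

\appendix
\section{Main Proofs}

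\subsection{Proofs for Section \ref{sec:model}}

\subsubsection{Proof of Lemma \ref{lem:payoff}}
Let $\hat\theta=\E[\theta\mid h]$. Both $\cov(\hat\theta)$ and $\cov(\hat\theta,\theta)$ equal $\Sigma-C$. Hence
\[
\E(a\cdot\hat\theta-\alpha^i\cdot\theta)^2
=\E(a\cdot\mu-\alpha^i\cdot\theta)^2-a^\top(\Sigma-C)(2\alpha^i-a).
\]
\qed

\subsubsection{Proof of Lemma \ref{lem:subsets}}
For every square matrix $P$,
\[
\det(P+\diag\tau)=\sum_S\det(P_{S^cS^c})\prod_{k\in S}\tau_k.
\]
Differentiate in the entries of $P$. Since $\Sigma^S$ is $(P_{S^cS^c})^{-1}$ padded with zeros, we obtain
\[
\det(P+\diag\tau)\,\hat\Sigma(\tau)=\sum_S\Sigma^S\det(P_{S^cS^c})\prod_{k\in S}\tau_k.
\]
After division by $\prod_k(1+\tau_k)$, the weights extend continuously to $[0,\infty]^K$ and never all vanish. \qed

\subsection{Proofs for Section \ref{sec:strategic}}

We prove Theorem \ref{thm:identity} first.

\subsubsection{Proof of Theorem \ref{thm:identity}}

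Assume until the last step that $H$ is smooth with bounded third derivatives. Write $X_1,X_2,X_3$ for the columns of $X$.

\paragraph*{Step 1: properties of $W$.} We claim that
\begin{equation}\label{eq:gradW}
\nabla_{X_l}W=2MX_l,\qquad l=1,2,3.
\end{equation}
Fix $i$ and let $g(u)=(\partial_iH)(m+Xu)$ for $u\in\R^3$. Direct differentiation gives
\[
\frac{\partial W}{\partial X_{il}}=2\int u_l\,(2g+u\cdot\nabla g)\,d\sigma .
\]
The function $u_l$ is an eigenfunction of the spherical Laplacian with eigenvalue $-2$. Green's formula on the sphere therefore gives
\[
\int(\partial_lg-u_l\,u\cdot\nabla g)\,d\sigma=2\int u_lg\,d\sigma.
\]
Thus $\partial W/\partial X_{il}=2\int\partial_lg\,d\sigma=2(MX)_{il}$, which is \eqref{eq:gradW}.

We have $b_0I\preceq M\preceq b_1I$ and $W(m,0)=2H(m)$. Integrating \eqref{eq:gradW} along the segment from $0$ to $X$ yields
\begin{equation}\label{eq:decay}
W(m,X)\ge2H(m)+b_0\sum_l|X_l|^2.
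\end{equation}
This bound justifies all integrations by parts and exchanges of limits below.

Under $\sigma$, the coordinate $u_1$ is uniform on $[-1,1]$. Consequently,
\begin{equation}\label{eq:restrict}
W\big(m,(r,0,0)\big)=\int_{-1}^1\frac{d}{dt}\big[tH(m+tr)\big]\,dt=H(m+r)+H(m-r).
\end{equation}

\paragraph*{Step 2: integration by parts.} For $\lambda\ge0$ set
\[
M_\lambda=M+\lambda I,\qquad W_\lambda=W+\lambda(|X_2|^2+|X_3|^2),\qquad B=M_\lambda^{-1}.
\]
Fix a column $l$ and write $D_k=\partial/\partial X_{kl}$. The array
\[
t_{prk}:=D_k(M_\lambda)_{pr}=\int u_l\,(\partial_p\partial_r\partial_kH)(m+Xu)\,d\sigma
\]
is symmetric in all three indices. It follows that, for each $i$,
\begin{equation}\label{eq:piola}
\sum_kD_k\big(B_{ik}\det M_\lambda\big)
=\det M_\lambda\sum_{p,r,k}\big(B_{ik}B_{pr}-B_{ip}B_{rk}\big)t_{prk}=0.
\end{equation}
Suppose that $l\in\{2,3\}$, or that $l=1$ and $\lambda=0$. Then $\nabla_{X_l}W_\lambda=2M_\lambda X_l$ by \eqref{eq:gradW}. Together with \eqref{eq:piola}, this gives
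\[
\sum_kD_k\big(X_{jl}B_{ik}\,e^{-W_\lambda}\det M_\lambda\big)
=(B_{ij}-2X_{il}X_{jl})\,e^{-W_\lambda}\det M_\lambda.
\]
The left side integrates to zero over $X_l$, so
\begin{equation}\label{eq:stein}
\int\big(M_\lambda^{-1}-2X_lX_l^\top\big)\,e^{-W_\lambda}\det M_\lambda\,dX_l=0.
\end{equation}

\paragraph*{Step 3: integrating out two columns.} Fix $(m,X_1)$ and let
\[
\Phi(\lambda)=\int e^{-W_\lambda}\det M_\lambda\,dX_2\,dX_3.
\]
Taking traces in \eqref{eq:stein} for $l=2,3$, we find
\[
\Phi'(\lambda)=\int\big(\tr M_\lambda^{-1}-|X_2|^2-|X_3|^2\big)e^{-W_\lambda}\det M_\lambda\,dX_2\,dX_3=0.
\]
To evaluate the constant $\Phi$, substitute $X_l=Y_l/\sqrt\lambda$ for $l=2,3$. The Jacobian is $\lambda^{-K}$, and $\lambda^{-K}\det M_\lambda\to1$ uniformly as $\lambda\to\infty$. Dominated convergence and \eqref{eq:restrict} give
\[
\Phi(0)=\lim_{\lambda\to\infty}\Phi(\lambda)=\pi^Ke^{-H(m+X_1)-H(m-X_1)}.
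\]

\paragraph*{Step 4: conclusion.} By Step 3, the marginal of $q$ on $(m,X_1)$ is
\[
2^KZ^{-2}e^{-H(m+X_1)-H(m-X_1)}.
\]
This is the density of $\big(\frac{\theta+\theta'}2,\frac{\theta-\theta'}2\big)$ for independent $\theta,\theta'\sim\nu$. Hence $q$ is a probability density and $m+X_1\sim\nu$. Since $q(m,XO)=q(m,X)$ for every orthogonal $3\times3$ matrix $O$, we get $m+Xu\sim\nu$ for every unit vector $u$. Equation \eqref{eq:stein} with $l=1$ and $\lambda=0$ now yields
\[
\E_q[M^{-1}]=2\,\E_q[X_1X_1^\top]=\tfrac12\E\big[(\theta-\theta')(\theta-\theta')^\top\big]=\cov(\nu).
\]

For general $H\in C^2$, convolve $H$ with a centered, compactly supported mollifier. The convolutions have bounded third derivatives and obey the same Hessian bounds. They are at least $H$, by convexity, and converge to $H$ locally in $C^2$. By \eqref{eq:decay}, their densities $q$ share an integrable bound, so all conclusions pass to the limit. \qed

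\subsubsection{Proof of Theorem \ref{thm:main}}

Likelihoods such as those of threshold tests are not smooth. We smooth them without changing the joint law of $\theta$ and $h$.

Translate the state so that $\mu=0$. For small $\varepsilon>0$, write $\theta=x+\sqrt\varepsilon\,z$ with independent $x\sim\mathcal N(0,\Sigma-\varepsilon I)$ and $z\sim\mathcal N(0,I)$, and draw $h$ given $\theta$. Let $P_\varepsilon=(\Sigma-\varepsilon I)^{-1}$, and let $\phi_\varepsilon$ be the $\mathcal N(0,\varepsilon)$ density. The likelihood of $h$ given $x$ is $\prod_ke^{-U_k(h,x_k)}$, where
\[
e^{-U_k(h,\cdot)}:=L_k(h,\cdot)*\phi_\varepsilon.
\]
For almost every record, each convolution is positive and almost everywhere finite. Up to a Gaussian factor it is a Laplace transform, so it is finite and smooth everywhere. Since $x\to\theta$ in $L^2$, we have
\[
C_\varepsilon:=\E[\cov(x\mid h)]\to C\qquad\text{as }\varepsilon\to0.
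\]

\begin{lemma}\label{lem:smooth}
For any design, $U_k''\le\min\{1/\varepsilon,\bar\tau_k(h)\}$ and $0\le\E[U_k''(h,x_k)]\le F_k$. If the design is log-concave, then $U_k''\ge0$.
\end{lemma}

\begin{proof}
Given $(h,x)$, the law of $\theta_k$ is proportional to $L_k(h,y)\phi_\varepsilon(y-x_k)\,dy$. Differentiation gives
\begin{equation}\label{eq:tweedie}
U_k'=\frac{x_k-\E[\theta_k\mid h,x]}{\varepsilon},\qquad
U_k''=\frac1\varepsilon-\frac{\var(\theta_k\mid h,x)}{\varepsilon^2}.
\end{equation}
Thus $U_k''\le1/\varepsilon$. Since $\E(\theta_k-x_k)^2=\varepsilon$, we also get $\E U_k''=\E(U_k')^2\ge0$. If $F_k<\infty$, integration by parts gives $-U_k'=\E[\partial_y\log L_k(h,\theta_k)\mid h,x]$ almost surely. Jensen's inequality then gives $\E(U_k')^2\le F_k$.

If $\ell(y)=L_k(h,y)e^{ty^2/2}$ is log-convex, then
\[
e^{-U_k(h,y)+ty^2/2}=\int\ell(y-v)\,e^{tyv-tv^2/2}\phi_\varepsilon(v)\,dv
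\]
is a mixture of log-convex functions of $y$, and so is log-convex. Hence $U_k''\le\bar\tau_k(h)$. The last claim holds because convolution preserves log-concavity (Pr\'ekopa, 1973).
\end{proof}

Now take a feasible log-concave design. Given $h$, the density of $x$ is proportional to $e^{-H_h}$, where
\[
H_h(x)=\tfrac12x^\top P_\varepsilon x+\sum_kU_k(h,x_k).
\]
By Lemma \ref{lem:smooth}, Theorem \ref{thm:identity} applies to $H_h$. Its density $q_h$ is given by an explicit formula, and so is measurable in $h$. Draw $h$ from its marginal law, draw $(m,X)$ from $q_h$, and set
\[
\tau_k^\varepsilon:=\int U_k''\big(h,(m+Xu)_k\big)\,\sigma(du).
\]
Then $0\le\tau^\varepsilon\le\bar\tau(h)$, so $\tau^\varepsilon\in\T$ almost surely. Moreover, $M=P_\varepsilon+\diag\tau^\varepsilon$. Theorem \ref{thm:identity} and Lemma \ref{lem:smooth} give
\[
C_\varepsilon=\E\big[(P_\varepsilon+\diag\tau^\varepsilon)^{-1}\big],
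\qquad
\E[\tau_k^\varepsilon]=\E[U_k''(h,x_k)]\le F_k.
\]
The set $\T$ is compact. Along some sequence $\varepsilon\to0$, therefore, $\tau^\varepsilon$ converges in law to a random $\tau\in\T$. By Lemma \ref{lem:subsets}, $(P_\varepsilon+\diag t)^{-1}\to\hat\Sigma(t)$ uniformly on $\T$, and the limit is continuous. Hence $C=\E\hat\Sigma(\tau)$. Finally, $\E\tau_k\le\liminf\E\tau_k^\varepsilon\le F_k$ by lower semicontinuity. \qed

\subsubsection{Proof of Corollary \ref{cor:optimal}}

The maximum in \eqref{eq:static} exists by compactness. Call it $v(\kappa)$. By Theorem \ref{thm:main} and Lemma \ref{lem:payoff}, any feasible log-concave design yields the net gain
\begin{equation}\label{eq:chain}
\E[G(\tau)]-\kappa\cdot F\le\E[G(\tau)-\kappa\cdot\tau]\le v(\kappa).
\end{equation}
This proves the first claim.

The function $v$ is finite and convex on $\R^K_{++}$. Each solution $\tau^*$ is finite there, and $-\tau^*$ is a subgradient of $v$. The solution is thus unique wherever $v$ is differentiable, which is almost everywhere. At such $\kappa$, equality in \eqref{eq:chain} forces $\tau=\tau^*$ almost surely and $F=\tau^*$. An optimal design therefore has $C=J^{-1}$, where $J=P+\diag F$.

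Let $\nu_h$ be the posterior density, and let $\xi=\nabla\log\nu_h(\theta)$. The $k$th coordinate of $\xi+P(\theta-\mu)$ is the score of $L_k$, so $\xi$ is square integrable. Integration by parts gives $\E[\xi\mid h]=0$ and $\E[\xi\theta^\top\mid h]=-I$. It follows that $F_k=\E\xi_k^2-2P_{kk}+P_{kk}$, and so $\E|\xi|^2=\tr J$. With $\hat\theta=\E[\theta\mid h]$,
\[
\E\big|\xi+J(\theta-\hat\theta)\big|^2=\tr J-2\tr J+\tr(JCJ)=0.
\]
Hence $\nabla\nu_h=-J(\theta-\hat\theta)\nu_h$ almost everywhere, which means that $\nu_h$ is the $\mathcal N(\hat\theta,J^{-1})$ density. \qed

\subsubsection{Proof of Theorem \ref{thm:converse}}

Let the test have densities $f(s\mid\cdot)$ with respect to a measure $\eta$. Discard outcomes whose likelihood vanishes almost everywhere, and put $g_s=f(s\mid\cdot)*\phi_\varepsilon$. If $g_s$ is log-concave for every rational $\varepsilon>0$, then its almost-everywhere limit $f(s\mid\cdot)$ has a log-concave version. By hypothesis, we can therefore find rational $\varepsilon>0$ and $x_0$ such that
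\[
A:=\{s:(\log g_s)''(x_0)>0\}
\]
has positive $\eta$-measure.

Let $\theta_2\sim\mathcal N(x_0,\delta)$ and $\theta_1=\theta_2+\sqrt\varepsilon\,z$, with $z$ an independent standard normal. Choose $a$ and $c$, and hence $\alpha^D=a$ and $\alpha^R=(a+c)/2$, so that
\[
Y:=a\cdot(\theta-\mu)=\theta_1-\theta_2,\qquad
Y':=c\cdot(\theta-\mu)=\frac{\theta_2-x_0}{\delta}-\frac{\theta_1-\theta_2}{\varepsilon}.
\]
The researcher's gain is $\E\big[\E[Y\mid h]\,\E[Y'\mid h]\big]$. Note that $Y$ is independent of $\theta_2$, that $Y'$ is independent of $\theta_1$, and that $\E[YY']=-1$. Revealing at most one attribute thus gives zero, and revealing both gives $-1$. Theorem \ref{thm:main} and Lemma \ref{lem:subsets} imply (i).

For (ii), apply the test to $\theta_1$ and reveal $\theta_2$ if and only if $s\in A$. Outside $A$ we have $\E[Y'\mid h]=0$. On $A$,
\[
\E[Y\mid h]=\varepsilon\frac{g_s'(\theta_2)}{g_s(\theta_2)},\qquad
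\E[Y'\mid h]=\frac{\theta_2-x_0}{\delta}-\frac{g_s'(\theta_2)}{g_s(\theta_2)}.
\]
Let $\Gamma=\int_Ag_s\,d\eta$ and $\Psi=\int_A(g_s')^2/g_s\,d\eta$. By Gaussian integration by parts, the gain is
\[
\varepsilon\,\E\Big[\Gamma'(\theta_2)\frac{\theta_2-x_0}{\delta}-\Psi(\theta_2)\Big]
=\varepsilon\,\E\big[\Gamma''(\theta_2)-\Psi(\theta_2)\big].
\]
The function $\Gamma$ is a Gaussian smoothing of a function with values in $[0,1]$, so $\Gamma''$ is bounded and continuous. By the Cauchy--Schwarz inequality,
\[
\frac{g_s'(x)^2}{g_s(x)}\le\int f(s\mid y)\frac{(y-x)^2}{\varepsilon^2}\phi_\varepsilon(y-x)\,dy.
\]
This gives $\Psi\le1/\varepsilon$. It also gives an integrable bound that is uniform for $x$ in compact sets, so $\Psi$ is continuous. As $\delta\to0$, the gain therefore tends to
\[
\varepsilon\int_Ag_s(x_0)(\log g_s)''(x_0)\,d\eta>0.
\]
Fix a small $\delta$, and replace the revelation of $\theta_2$ by $N$ Gaussian tests of unit precision. The posterior means converge in $L^2$ as $N\to\infty$, by martingale convergence. The gain is thus positive for large $N$. \qed

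\subsubsection{Proof of Lemma \ref{lem:binary}}

By rescaling, we may assume that the attributes $x_1,x_2$ are standard normal, with correlation $\rho\ne0$ and correlation matrix $R$. Define
\[
o(x)=\sin x-\tfrac12e^{3/2}\sin2x,\qquad g_k(x)=\beta\big(\cos x+p_k\,o(x)\big),
\]
and let test $k$ return $s_k\in\{-1,1\}$ with probability $(1+s_kg_k(x_k))/2$. For fixed $p_1,p_2$ and small $\beta>0$ these are valid tests, and their peak precision tends to zero with $\beta$.

We have $\E g_k'(x_k)=0$. Gaussian integration by parts therefore gives
\[
\Pr(s)\,\E[x\mid s]=\tfrac14s_1s_2\,Rw,\qquad
w=\big(\E[g_1'(x_1)g_2(x_2)],\ \E[g_1(x_1)g_2'(x_2)]\big).
\]
Now $\E[\cos jx_1\cos x_2]=e^{-(j^2+1)/2}\cosh j\rho$ and $\E[\sin jx_1\sin x_2]=e^{-(j^2+1)/2}\sinh j\rho$, while products of a sine and a cosine have mean zero. Hence
\[
w=\frac{\beta^2(\cosh\rho-1)}{e}
\begin{pmatrix}-(2\cosh\rho+1)&\sinh\rho\\ \sinh\rho&-(2\cosh\rho+1)\end{pmatrix}
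\begin{pmatrix}p_1\\p_2\end{pmatrix}.
\]
The matrix is invertible, so $p_1,p_2$ can be chosen to make $Rw$ a positive multiple of $y$. \qed

\subsubsection{Proof of Theorem \ref{thm:positive}}

We use the following continuity fact. Let $Y$ be square integrable, let $\mathcal F$ be a $\sigma$-field, and let $w_n\in[0,1]$ tend to one almost surely. Under the probability measures with densities $w_n/\E w_n$, the expected conditional covariance of $Y$ given $\mathcal F$ tends to $\E[\cov(Y\mid\mathcal F)]$. Indeed, it equals
\[
\frac1{\E w_n}\,\E\left[w_nYY^\top-\frac{\E[w_nY\mid\mathcal F]\,\E[w_nY\mid\mathcal F]^\top}{\E[w_n\mid\mathcal F]}\right],
\]
and the fraction inside is dominated in norm by $\E[|Y|^2\mid\mathcal F]$.

\paragraph*{Part (i).} Take $\mu=0$. Suppose first that all off-diagonal entries of $P$ are strictly negative. The same then holds for $P_\varepsilon$ when $\varepsilon$ is small. Let $N$ be minus the off-diagonal part of $P_\varepsilon$, so $N\ge0$.

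Use the decomposition $\theta=x+\sqrt\varepsilon\,z$ from the proof of Theorem \ref{thm:main}, and condition on the event $\theta\in[-n,n]^K$. This truncates each $L_k$ to $[-n,n]$. Mark the resulting objects with $n$. Given $h$, the potential of $x$ is
\[
H(x)=\tfrac12x^\top P_\varepsilon x+\sum_kU_{k,n}(h,x_k).
\]
Its second and third derivatives are bounded, by \eqref{eq:tweedie} and its derivative, because $\theta_k$ is now bounded. By \eqref{eq:tweedie}, the continuity fact and Lemma \ref{lem:smooth},
\[
\iota_{k,n}:=\E_n[U_{k,n}'']\longrightarrow\iota_k:=\E[U_k'']\in[0,\tau_k^0].
\]

Given $h$, let $x_t$ be the stationary solution of $dx_t=-\nabla H(x_t)\,dt+\sqrt2\,dB_t$, where $B_t$ is a Brownian motion. This diffusion is reversible and ergodic, so $\cov(x_t,x_0\mid h)\to0$. Its Jacobian $A_t=\partial x_t/\partial x_0$ solves $\dot A_t=-\nabla^2H(x_t)A_t$ with $A_0=I$. Reversibility and integration by parts give
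\[
\frac d{dt}\E_n[x_0x_t^\top\mid h]=-\E_n[x_t\nabla H(x_0)^\top\mid h]=-\E_n[A_t\mid h].
\]
We obtain the Helffer--Sj\"ostrand formula
\begin{equation}\label{eq:HS}
\cov_n(x\mid h)=\int_0^\infty\E_n[A_t\mid h]\,dt.
\end{equation}

Write $\nabla^2H(x_t)=\diag\omega(t)-N$. Expanding the equation for $A_t$ in powers of $N$ gives
\begin{equation}\label{eq:paths}
(A_t)_{ij}=\int\exp\Big(-\int_0^t\omega_{k(s)}(s)\,ds\Big)\,\Pi_t^{ij}(dk).
\end{equation}
Here $\Pi_t^{ij}$ is a finite measure on piecewise constant paths $k:[0,t]\to\{1,\dots,K\}$ from $j$ to $i$. It gives Lebesgue measure to the jump times and the weight $N_{l'l}$ to each jump from $l$ to $l'$. In particular, it is nonnegative and nonrandom.

Take expectations in \eqref{eq:paths} over both the record and the diffusion. By stationarity, $\E_n\omega_k(s)=(P_\varepsilon)_{kk}+\iota_{k,n}$. Jensen's inequality, applied to each path, yields the entrywise bound
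\[
\E_nA_t\ge\exp\big(-t(P_\varepsilon+\diag\iota_{\cdot,n})\big).
\]
Integrate over $t$ using \eqref{eq:HS}, and let $n\to\infty$. Entry by entry,
\[
C_\varepsilon\ge(P_\varepsilon+\diag\iota)^{-1}\ge(P_\varepsilon+\diag\tau^0)^{-1}.
\]
The second inequality holds because \eqref{eq:paths} is decreasing in $\omega$. Letting $\varepsilon\to0$ gives $C\ge\hat\Sigma(\tau^0)$.

For general $P$ with nonpositive off-diagonal entries, let $P^\delta=P+\delta(KI-\mathbf1\mathbf1^\top)$. The corresponding prior reweights the original one by
\[
w_\delta=\exp\Big(-\tfrac\delta2\sum_{i<j}(\theta_i-\theta_j)^2\Big)\in(0,1].
\]
Under this prior, the same design has $\tau^0$ at most $\tau^0/\E w_\delta$. Its residual covariance is therefore entrywise at least $(P^\delta+\diag\tau^0/\E w_\delta)^{-1}$. Let $\delta\to0$, using the continuity fact and Lemma \ref{lem:subsets}.

Finally, moderate bias means $a,c\ge0$. For a feasible design, $\sum_k\tau_k^0\le T$ and $\tau^0\le F$. The remaining claims follow from Lemma \ref{lem:payoff}.

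\paragraph*{Part (ii).} Relabel so that $P_{12}>0$. Take $\alpha^D=e_1$ and $\alpha^R=(e_1+e_2)/2$. The bias is moderate, and the researcher's gain is $\Sigma_{12}-C_{12}$. By Lemma \ref{lem:subsets}, every allocation has
\[
C_{12}\ge v:=\min_S\Sigma^S_{12}.
\]
The choice $S=\{3,\dots,K\}$ shows that $v<0$. A minimizing set $S$ thus contains neither $1$ nor $2$.

First give precision $n$ to each attribute in $S$. The posterior of $(\theta_1,\theta_2)$ is Gaussian, with a nonrandom covariance matrix that tends to the corresponding block of $\Sigma^S$. Standardize the two attributes using this posterior. Then apply the tests of Lemma \ref{lem:binary}, constructed for $y=(1,1)$ and the limiting correlation.

These tests reduce $C_{12}$ by the covariance between the two changes in posterior mean. That covariance is continuous in the posterior covariance matrix and strictly positive at its limit. Hence $C_{12}<v$ for large $n$. The peak precisions are bounded uniformly over records, so the design is feasible for some finite $T$. \qed

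\subsection{Proofs for Sections \ref{sec:applications} and \ref{sec:extensions}}

\subsubsection{Proof of Proposition \ref{prop:grading}}
By Theorem \ref{thm:main} and Lemma \ref{lem:subsets}, $C$ is an average of the matrices $\Sigma^S$. Conversely, every such average is attained by revealing a random set. Under the cap in (i), the allocations in the lottery have at most $n$ positive coordinates, so only sets with $|S|\le n$ receive weight. Claim (i) follows from Lemma \ref{lem:payoff}. For (ii), the gain of every design is an average of the numbers $\lambda_S$, and each $\lambda_S$ is attainable when $\T=[0,\infty]^K$ and $\kappa=0$. \qed

\subsubsection{Proof of Proposition \ref{prop:competition}}
Let $\tau^{-i}$ be the total allocation of researcher $i$'s rivals. Conditional on their signals, the state is Gaussian with precision matrix $P+\diag\tau^{-i}$. Apply Theorem \ref{thm:main} to this prior and to any feasible log-concave deviation of researcher $i$. If $C$ and $F$ are computed conditionally on the rivals' signals, then
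\[
a^\top(\Sigma-C)c^i-\kappa^i\cdot F\le\max_{\tau\in\T^i}\Big\{a^\top\big(\Sigma-\hat\Sigma(\tau^{-i}+\tau)\big)c^i-\kappa^i\cdot\tau\Big\}.
\]
Average over the signals. The left side becomes the net gain from the deviation, and the right side is his equilibrium net gain. \qed

\subsubsection{Proof of Proposition \ref{prop:joint}}
For each record, apply Theorem \ref{thm:identity} to $H(\theta)=\frac12(\theta-\mu)^\top P(\theta-\mu)-\log L(h\mid\theta)$, and set $Q=M-P$. This is an average of elements of $\mathcal K$, so it lies in $\mathcal K$. Equation \eqref{eq:identity} gives the formula for $C$. The formula for $\E Q$ holds because each $m+Xu$ has the posterior law. \qed

\end{document}
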